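# Every semistable terminal singularity occurs

Claude

*Autonomous unpublished manuscript*

**1 Introduction.** This note determines, up to a smooth factor, the singularities produced by the minimal model program of a semistable family. All singularities permitted by the discrepancy inequalities occur. In particular Shokurov's theorem on semistable 3-folds fails already in dimension 4, which answers a question of Corti [Co, §5].

The ground field is $\mathbb C$. A *family* is a normal variety $X$ with a nonconstant morphism $t:X\to\mathbb A^1$, and $X_0=(t=0)$ is its central fiber. Other singular fibers play no role and may be discarded.

**1.1 Definition.** A family $X$ is *semistable* if $X$ is smooth and $X_0$ is a reduced simple normal crossing (snc) divisor. It is *semistable terminal* if $X$ is terminal, $X_0$ is reduced and $(X,X_0)$ is dlt (see 2.1). A *semistable resolution* of a family, or of an analytic germ of one, is a proper bimeromorphic morphism from a semistable analytic family. No base change is allowed.

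Divisorial contractions and flips preserve the class of semistable terminal families. In dimension 3, a program starting from a semistable family meets only a small part of this class. By Shokurov [Sh], every stage again has a semistable resolution. Corti [Co, 3.9, 5.4–5.6] gave a short proof, describing the relevant germs as those whose analytic $\mathbb Q$-factorialization is moderate in the sense of Kawamata [Ka2]. For instance, $t=xy+z^2$ never appears. Corti asked whether these results extend to higher dimension, where flips are now known to exist [BCHM].

**1.2 Definition.** The *twist* of a family $t:X\to\mathbb A^1$ is the family
$$X^\tau=X\times\mathbb G_m\to\mathbb A^1,\qquad (x,w)\mapsto s=w\,t(x).$$

The slice $w=1$ is the original family, and $(X^\tau,X^\tau_0)=(X,X_0)\times\mathbb G_m$. So $X^\tau$ can appear in the program of a semistable family only if $X$ is semistable terminal. The main result is the converse.

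**1.3 Theorem.** *Let $X$ be a semistable terminal family of dimension $n$, and $x\in X_0$. After replacing $X$ by a Zariski neighborhood of $x$, the following hold.*

*1.3.1 There are a projective semistable family $Z$ of dimension $n+1$ and a birational morphism $Z\to W$ of projective families, such that $X^\tau$ is an open subfamily of the canonical model of $Z$ over $W$. If $X$ is $\mathbb Q$-factorial, $X^\tau$ is an open subfamily of every minimal model of $Z$ over $W$. It is then reached from $Z$ by divisorial contractions and flips.*

*1.3.2 There is a projective semistable family $Z'$ of $n$-folds of general type whose canonical model over $\mathbb A^1$ is, at some point, analytically isomorphic over $\mathbb A^1$ to the germ $(x,1)\in X^\tau$.*

*1.3.3 If $X\setminus X_0$ is smooth, one can arrange that $Z\to W$ is an isomorphism off the central fiber, and that the general fiber of $Z'$ has ample canonical class.*

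Thus every entry in the list [Co, 2.7] of semistable terminal 3-fold singularities appears, along a curve, on the canonical model of a semistable 4-fold. The failure of Shokurov's theorem cannot be repaired by a base change of bounded degree:

**1.4 Corollary.** *For every $d\ge2$ there is a projective semistable family of canonically polarized 3-folds with the following property. If its canonical model, or any of its minimal models, has a semistable resolution after the base change $s=\sigma^e$, then $d$ divides $e$.*

**1.5 Example.** The mechanism is visible in Kawamata's smooth 4-fold flip [Ka1]. Let $\mathbb G_m$ act on $(x,y,z,u_1,u_2)$ with weights $(1,1,1,-1,-1)$, and put $s=(xy+z^2)u_1u_2$. The quotient of $\{(x,y,z)\neq0\}$ is the total space of $\mathcal O_{\mathbb P^2}(-1)^{\oplus2}$. It is semistable, since the conic is smooth. Its flip is the quotient of $\{(u_1,u_2)\ne0\}$, and in the chart $u_2=1$ we find $s=u_1(xy+z^2)$.

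The obstruction in 1.4 is local monodromy. Monodromy also shows that the extra dimension in 1.3 cannot be avoided (5.3). It is not, however, the only obstruction.

**1.6 Theorem.** *There is a semistable toric 4-fold, projective and birational over an affine toric variety, all of whose relative minimal models contain the isolated singularity $\frac13(1,1,1,2)$ with $s=x_1x_2x_3$. This germ has trivial monodromy and no semistable resolution.*

**1.7 Remark.** After a suitable base change, any semistable terminal family is the relative canonical model of a semistable resolution, by [KKMS]. Theorem 1.3 concerns the singularities which base change destroys. It says nothing about termination of arbitrary sequences of flips, which I do not prove.

Known results are collected in §2. The family $Z$ is built in §3, and 1.3 is proved in §4. Monodromy, 1.4 and 1.6 are the subject of §5.

**1.8 Sources.** The equation $s=wt$ is a chart of the deformation to the normal cone of $X_0$. The combinatorial input is the theorem of Knudsen, Mumford and Waterman. The problem of extending triangulations across horizontal boundary divisors was treated by Abramovich and Rojas [AR]; the case needed here is done by hand in 3.2. The double cover in §4 is a standard device.

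&nbsp;

**2 Singularities, models and triangulations.** For a reduced divisor $D$ on a normal variety $X$, let $X^{\rm snc}$ be the largest open set on which $X$ is smooth and $D$ is snc. Its complement has codimension at least 2.

**2.1 Definition.** The pair $(X,D)$ is *dlt* if $K_X+D$ is $\mathbb Q$-Cartier and every divisor over $X$ with center in $X\setminus X^{\rm snc}$ has positive log discrepancy.

This is [KM, 2.37]. By [Sz] it agrees with the notion called log terminal in [Co]. We use three known theorems.

**2.2 Theorem** ([Sz], [BM])**.** *Let $D$ be an effective Cartier divisor on a variety $X$, and let $O\subset X$ be a smooth open set on which $D$ is reduced snc. There is a composite of blow ups $\pi:Y\to X$, with centers over $X\setminus O$, such that $Y$ is smooth and $\pi^*D$ has snc support.*

**2.3 Theorem** ([BCHM])**.** *Let $g:Z\to W$ be a projective morphism of quasi-projective varieties, with $Z$ smooth and $K_Z$ big over $W$ (automatic if $g$ is birational). Then $\bigoplus_m g_*\mathcal O(mK_Z)$ is finitely generated; its Proj is the canonical model $Z^c$. Some finite sequence of divisorial contractions and flips over $W$ leads to a minimal model. Every minimal model $Z^m$ has a crepant projective birational morphism $Z^m\to Z^c$.*

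**2.4 Remark.** The morphism $Z^m\to Z^c$ is an isomorphism over every open set which is terminal and $\mathbb Q$-factorial. Indeed it is small there, being crepant, and a $\mathbb Q$-factorial variety has no nontrivial small projective modification.

**2.5 Theorem** ([KKMS, Ch. III, 4.1])**.** *Every compact lattice polyhedral complex has a positive integer dilate which admits a projective subdivision into unimodular simplices.*

&nbsp;

**3 Building the semistable family.** Let $X$ be as in 1.3. Shrinking around $x$, we assume that $X$ is affine and that $\mathcal O(rK_X)$ is free, with generator $\omega$, for some $r>0$. We say that we are in the *smooth case* if $X\setminus X_0$ is smooth.

The family $Z$ will be a modification of the constant family $Y\times\mathbb A^1$, where $Y$ resolves the total space $X$. We first choose $Y$.

**3.1 Lemma.** *There are a normal projective variety $\overline X\supset X$, an effective Cartier divisor $D$ on it with $D|_X=X_0$, and a projective resolution $\pi:Y\to\overline X$ which is an isomorphism over $X^{\rm snc}$, satisfying the following conditions.*

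*3.1.1 $\pi^*D=T+F$ has snc support. Here $T$ is the reduced closure of $X_0\cap X^{\rm snc}$, and $F\geq 0$ is disjoint from $\pi^{-1}(X^{\rm snc})$.*

*3.1.2 $\mathcal O_Y(-F)$ is $\pi$-generated.*

*3.1.3 There is a divisor $A\ge0$ supported on $F$ such that $\mathcal O_Y(-A)$ is $\pi$-generated and, in the smooth case, $\pi$-ample.*

*Proof.* Choose a normal projective compactification on which $t$ extends to a morphism to $\mathbb P^1$, and let $D=t^*(0)$. In the smooth case, the singular locus of $\overline X\setminus D$ lies in the closed set $\overline X\setminus X$. After a normalized blow up of an ideal cosupported in that set, we may then assume that $\overline X\setminus D$ is smooth.

Put $B=\operatorname{Supp}D\setminus X^{\rm snc}$. Let $O=\overline X\setminus B$ in the smooth case, and $O=X^{\rm snc}$ otherwise. Blow up the ideal $I_B$ of $B$ and apply 2.2. This gives 3.1.1, with $\operatorname{Supp}F=\pi^{-1}(B)$. For a large power $I$ of $I_B$ we have
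$$I\,\mathcal O_Y=\mathcal O_Y(-F-C),$$
where $C\geq0$ is supported on $F$.

We now separate $C$ from $T$. Consider the pairs $(T_j,E)$ of a component of $T$ and a component of $C$ which meet. Choose one for which the coefficient $c$ of $E$ in $C$ is maximal, and blow up $T_j\cap E$. If $E$ has multiplicity $m$ in $F$, each new divisor has multiplicity $m+1$ in $\pi^*D$ and $m+c$ in $I$. Its coefficient in the new $C$ is therefore $c-1\ge0$. The number of meeting pairs with coefficient $c$ has dropped, and no larger coefficient has appeared.

After finitely many steps $T$ and $C$ are disjoint. Then
$$(\mathcal O_{\overline X}(-D)+I)\,\mathcal O_Y=\mathcal O_Y(-F)\cdot\bigl(\mathcal O_Y(-T)+\mathcal O_Y(-C)\bigr)=\mathcal O_Y(-F),$$
which proves 3.1.2.

In the smooth case $\pi$ is a composite of blow ups with centers over $B$. Hence some effective divisor supported on $\pi^{-1}(B)$ is $\pi$-antiample, and we let $A$ be a large multiple of it. Otherwise we take $A=0$. ∎

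Next comes the toric part. Consider affine space with coordinates $s,x_1,\dots,x_l,y_1,\dots,y_k$. Let $o,f_1,\dots,f_l,e_1,\dots,e_k$ be the dual basis of the lattice of one-parameter subgroups. The *height* of a vector is its $o$-coordinate, that is, the order of $s$ along the corresponding valuation. Put $q_j=o+f_j$.

**3.2 Lemma.** *Let $b_1,\dots,b_k$ be positive integers. For arbitrarily large $N$, the positive orthant has a smooth projective subdivision $\Sigma$ such that:*

*3.2.1 The rays of $\Sigma$ are generated by the $f_j$, the $e_i$, the $q_j$, and certain vectors $o+\sum\beta_ie_i$ with $\beta_i\in\mathbb Z_{\ge0}$.*

*3.2.2 The cone $\langle o,q_1,\dots,q_l\rangle$ belongs to $\Sigma$.*

*3.2.3 The linear function $\lambda$ with $\lambda(o)=-N$, $\lambda(f_j)=N$, $\lambda(e_i)=b_i$ is either $\ge0$ or $\le0$ on each cone of $\Sigma$.*

*Proof.* Suppose first that $l=0$. Cut the simplex $\{\beta_i\ge0,\ \sum\beta_i\le1\}$ by the hyperplane $\sum b_i\beta_i=1$. Clear denominators and apply 2.5. For arbitrarily large $N$, this gives a projective unimodular triangulation of the $N$-th dilate of the simplex which respects the hyperplane $\sum b_i\beta_i=N$.

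Put $p_i=o+Ne_i$. Taking cones, we obtain a smooth projective subdivision $\Sigma_0$ of
$$\sigma_0=\langle o,p_1,\dots,p_k\rangle .$$
All its ray generators have height one, and $\lambda$ does not change sign on its cones.

The star subdivisions of the orthant at $p_1,\dots,p_k$, in this order, give a projective subdivision $\Sigma'$. Its maximal cones are $\sigma_0$ and
$$\sigma_j=\langle p_1,\dots,p_j\rangle+\langle e_j,\dots,e_k\rangle,\qquad 1\le j\le k.$$
The lattice points in the span of $p_1,\dots,p_j$ are the integral vectors $ho+\sum_{i\le j}\beta_ie_i$ with $\sum\beta_i=Nh$. The whole lattice is the direct sum of this sublattice and $\mathbb Ze_j\oplus\dots\oplus\mathbb Ze_k$. So the cones
$$\rho+\langle e_j,\dots,e_k\rangle,\qquad \rho\in\Sigma_0,\quad \rho\subset\langle p_1,\dots,p_j\rangle,$$
are smooth, and they subdivide $\sigma_j$.

These subdivisions fit together with $\Sigma_0$. Indeed they are obtained by pulling back $\Sigma_0$ along the retraction onto $\sigma_0$ which is linear on the cones of $\Sigma'$ and sends each $e_i$ to $0$. Pulling back a strictly convex support function shows that the result is projective over $\Sigma'$. Finally $\lambda(p_i)=N(b_i-1)\ge0$ and $\lambda(e_i)>0$, so $\lambda\geq0$ on $\sigma_j$ for $j\ge1$.

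For general $l$, start with the star subdivisions at $q_1,\dots,q_l$. The maximal cones are the smooth cones
$$\langle q_1,\dots,q_j,f_j,\dots,f_l,e_1,\dots,e_k\rangle,\qquad 1\le j\le l,$$
together with the smooth cone $\langle q_1,\dots,q_l\rangle\oplus\langle o,e_1,\dots,e_k\rangle$. Subdivide the second summand of the last cone as above. The face $\langle e_1,\dots,e_k\rangle$ is not subdivided, so the other maximal cones are unaffected. Since $\lambda(q_j)=0$, all the conditions hold. ∎

**3.3** We can now define $W$ and $Z$. Write $T=T_1+\dots+T_l$, and let $E=E_1+\dots+E_k$ be the reduced divisor underlying $F$. Choose $N_0>0$ so that
$$G=N_0F-A=\sum b_iE_i$$
has all $b_i>0$. Apply 3.2 to these $b_i$, with $N\ge N_0$, and put
$$M=NF-G=(N-N_0)F+A .$$
By 3.1, $M$ is effective, $\mathcal O_Y(-M)$ is $\pi$-generated, and in the smooth case it is $\pi$-ample. Define ideals
$$\mathfrak b=\pi_*\mathcal O_Y(-M)\subset\mathcal O_{\overline X},\qquad \mathfrak a=\mathcal O(-ND)+s^N\mathfrak b\subset\mathcal O_{\overline X\times\mathbb A^1}.$$
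Let $W$ be the normalized blow up of $\mathfrak a$.

Local equations $x_j$ of $T_j$ and $y_i$ of $E_i$, together with $s$, map open sets of $Y\times\mathbb A^1$ to the affine space of 3.2. Pull back the toric modification given by $\Sigma$. A change of local equations acts through the torus, so the pieces glue to a projective toroidal modification
$$h:Z\to Y\times\mathbb A^1 .$$

**3.4 Lemma.** *$Z$ is a projective semistable family, and there is a birational morphism $g:Z\to W$. In the smooth case $g$ is an isomorphism over $s\ne0$.*

*Proof.* The divisor $(s=0)+T+E$ on $Y\times\mathbb A^1$ is snc and $\Sigma$ is smooth. So $Z$ is smooth and its toroidal boundary $\partial Z$ is snc. By 3.2.1 every ray generator has height $0$ or $1$, so $Z_0$ is reduced. Those of height $0$ are the original ones, so $h$ is an isomorphism over $s\neq0$.

Since $N\pi^*D=M+NT+G$, we have locally
$$\mathfrak a\,\mathcal O_{Y\times\mathbb A^1}=\mathcal O(-M)\cdot(\mu,\,s^N),\qquad \mu=\prod x_j^N\prod y_i^{b_i}. \tag{3.4.1}$$
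The order of $\mu/s^N$ along a toric valuation is $\lambda$. By 3.2.3 the ideal $\mathfrak a\,\mathcal O_Z$ is invertible, which gives $g$.

Over $s\ne0$ we have $\mathfrak a=\mathfrak b$, because $N\pi^*D\geq M$. In the smooth case $\mathfrak b\,\mathcal O_Y=\mathcal O_Y(-M)$ is $\pi$-ample, so $Y$ is the normalized blow up of $\mathfrak b$. This proves the last assertion. ∎

&nbsp;

**4 Proof of 1.3.** There are three steps.

**A** We exhibit a log pluricanonical form $\Omega$ on $Z$ over an affine chart of $W$.

**B** We compute the open set $\Omega\ne0$ of the canonical model over $W$. It is $X\times\mathbb A^1$.

**C** We pass to a double cover, whose relative canonical model is also its canonical model over $\mathbb A^1$.

Here are the details.

**A** Let $U\subset W$ be the affine chart over $X\times\mathbb A^1$ on which $t^N$ generates $\mathfrak a$, and put $V=g^{-1}(U)$. By (3.4.1), a point of $Z$ over $X\times\mathbb A^1$ lies in $V$ exactly when $s^N/\mu$ is regular there. Thus $V$ is obtained from the part of $Z$ over $X\times\mathbb A^1$ by removing the boundary divisors with $\lambda>0$. These include the horizontal ones, given by the $f_j$ and the $e_i$. Hence
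$$\partial Z|_V=Z_0|_V. \tag{4.1}$$

Let $H_\nu$ be the $\pi$-exceptional prime divisors over $X$ which are not components of $E$. On $\pi^{-1}(X)$ we have
$$K_Y+T+E=\pi^*(K_X+X_0)+\Gamma,\qquad \Gamma=\sum a_iE_i+\sum c_\nu H_\nu .$$
Here $a_i$ is the log discrepancy of $E_i$ for $(X,X_0)$. It is positive by 2.1, since the center of $E_i$ avoids $X^{\rm snc}$. As $H_\nu$ is not a component of $\pi^*D$, the number $c_\nu$ is its discrepancy over $X$. It is positive because $X$ is terminal.

Consider the form
$$\Omega=\frac{\omega}{t^r}\otimes\Bigl(\frac{ds}{s}\Bigr)^{\otimes r}.$$
As a section of $r(K+(s=0)+T+E)$ on $\pi^{-1}(X)\times\mathbb A^1$, it has divisor $r\Gamma\times\mathbb A^1$. Toroidal modifications are log crepant. By (4.1), $\Omega$ is therefore a regular section of $r(K_Z+Z_0)$ on $V$, and its zero set is the preimage of $\operatorname{Supp}\Gamma$.

**B** Put $Y^\circ=\pi^{-1}(X)\setminus\operatorname{Supp}\Gamma$. This open set contains $X^{\rm snc}$ and maps birationally to $X$. Since $X$ is normal and $X\setminus X^{\rm snc}$ has codimension at least 2, we have $H^0(Y^\circ,\mathcal O)=\mathcal O(X)$.

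The open set $V_\Omega\subset V$ where $\Omega\neq0$ is the part of $V$ over $Y^\circ$. There all the $y_i$ are units, so only the rays $o,q_j,f_j$ are relevant, and the divisors given by the $f_j$ have been removed. By 3.2.2, $V_\Omega$ is the pull back of the toric chart $\langle o,q_1,\dots,q_l\rangle$. The coordinates dual to these generators are $s/(x_1\cdots x_l)$ and the $x_j$. On $Y^\circ$ the function $t$ is a unit times $x_1\cdots x_l$. Consequently
$$V_\Omega=Y^\circ\times\mathbb A^1_w,\qquad w=s/t .$$

Let $R=\bigoplus_{m\ge0}H^0\bigl(V,mr(K_Z+Z_0)\bigr)$, and let $Z^c$ be the canonical model of $Z$ over $W$. Since $Z_0$ is principal, $\operatorname{Proj}R$ is the part of $Z^c$ over $U$. By [Ha, II.5.14], the degree zero part of $R[\Omega^{-1}]$ is
$$H^0(V_\Omega,\mathcal O)=\mathcal O(X)[w].$$
So $Z^c$ contains the open set $X\times\mathbb A^1_w$, on which $s=wt$. In particular it contains $X^\tau$.

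If $X$ is $\mathbb Q$-factorial, then $X^\tau$ is terminal and $\mathbb Q$-factorial. By 2.4 it lies in every minimal model over $W$. Since $W$ is projective over $\mathbb A^1$, extremal rays over $W$ are also extremal over $\mathbb A^1$. The steps provided by 2.3 are thus steps of the program of the family $Z$. This proves 1.3.1.

**C** Choose a line bundle $L$ on $W$, very ample over $\mathbb A^1$, such that $K_{Z^c}+L$ is ample over $\mathbb A^1$; pull backs are omitted from the notation. Let $W'\to W$ be the double cover branched along a general member $H\in|2L|$. We choose $H$ to avoid the image of $(x,1)$. Put $Z'=Z\times_WW'$.

By Bertini's theorem, $g^*H$ is smooth and transversal to all strata of $Z_0$. Hence $Z'$ is a projective semistable family, and $K_{Z'}$ is the pull back of $K_Z+L$.

By flat base change, the canonical model of $Z'$ over $W'$ is $Z^c\times_WW'$. Its canonical class is the pull back of $K_{Z^c}+L$ by a finite morphism, so it is ample over $\mathbb A^1$. Therefore the general fiber of $Z'$ is of general type, and $Z^c\times_WW'$ is the canonical model of $Z'$ over $\mathbb A^1$. It is étale over $Z^c$ above $(x,1)$, which proves 1.3.2.

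In the smooth case $g$ is an isomorphism over $s\neq 0$, by 3.4. Then $Z'$ coincides with its canonical model over $s\neq0$. This proves 1.3.3. ∎

&nbsp;

**5 Obstructions to semistable resolution.** In this section we use the classical topology. For a family $X$, let $\psi_X$ be the nearby cycle complex of the constant sheaf $\mathbb Q$. Its stalks compute the cohomology of the Milnor fibers. The formation of nearby cycles commutes with proper direct images [Di, §4.2].

**5.1 Definition.** A point $x\in X_0$ is *unipotent* if monodromy acts unipotently on the cohomology of the Milnor fiber at $x$.

**5.2 Lemma.** *Assume that $X\setminus X_0$ is smooth near $x$. If the germ $x\in X$ has a semistable resolution, then $x$ is unipotent.*

*Proof.* Let $\rho:V\to X$ be the resolution. Off the central fiber it is a proper bimeromorphic morphism of manifolds, so $\mathbb Q$ is a direct summand of $R\rho_*\mathbb Q$ there. Hence $\psi_X$ is a direct summand of $R\rho_*\psi_V$, compatibly with monodromy. Since $V_0$ is reduced snc, monodromy acts trivially on the cohomology sheaves of $\psi_V$. It therefore acts unipotently on the stalks of $R\rho_*\psi_V$. ∎

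*Proof of 1.4.* Take $X=\mathbb A^3$ and $t=xy+z^d$. The central fiber is Du Val, so the family is semistable terminal by inversion of adjunction [KM, 5.50]. Apply 1.3.2 and 1.3.3 at the origin.

The canonical model of $Z'$ has a smooth point at which $s=w(xy+z^d)$, with $w$ near $1$. By 2.4, every minimal model contains the same germ. In the coordinates $x'=wx$ and $z'=w^{1/d}z$ it becomes $s=x'y+z'^d$. The eigenvalues of its monodromy on $H^2$ are the nontrivial $d$-th roots of unity.

A base change of degree $e$ keeps the Milnor fiber and replaces the monodromy by its $e$-th power. By 5.2, a semistable resolution can then exist only if $d\mid e$. ∎

The next statement explains why a curve of singularities was needed.

**5.3 Proposition.** *Let $X$ be a proper family whose monodromy around $0$ acts unipotently on the cohomology of the nearby fiber. This holds, for instance, if $X$ has the same generic fiber as a proper semistable family. Then the set of non-unipotent points of $X_0$ has no isolated point.*

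*Proof.* Write $\psi_X=\psi_1\oplus\psi_{\ne1}$, the decomposition into unipotent and non-unipotent parts. By properness, $R\Gamma(X_0,\psi_X)$ computes the cohomology of the nearby fiber. Hence $R\Gamma(X_0,\psi_{\neq1})=0$. An isolated non-unipotent point would give a nonzero direct summand of $\psi_{\ne1}$ supported at that point. Such a summand has nonzero hypercohomology, a contradiction. ∎

So an isolated critical point with non-unipotent monodromy never arises from modifying the central fiber of a proper semistable family. Its twist does arise, by 1.3, whenever the germ is semistable terminal. For a semistable terminal 3-fold, $X_0\setminus X^{\rm snc}$ is finite (see [Co, 2.7]), and 5.3 then excludes non-unipotent points altogether.

*Proof of 1.6.* Use coordinates $(z_1,z_2,z_3;z_0)$ on $\mathbb Z^4$, and let $s$ be the character $z_0$. Put
$$e_1=(1,0,0;1),\quad e_2=(0,1,0;1),\quad e_3=(0,0,1;1),\quad c=(1,1,1;1),$$
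$$u_1=(0,1,1;1),\quad u_2=(1,0,1;1),\quad u_3=(1,1,0;1),\quad h=(1,1,1;0).$$
Let $W$ be the affine toric variety of the cone generated by these eight vectors.

The $e_i$ and $u_i$ span an octahedron of normalized volume 4. Its star subdivision at $e_1$ has four simplices, which must be unimodular. Add the unimodular cone $\langle u_1,u_2,u_3,c\rangle$. We now have a subdivision of the cone over the unit cube with one corner removed.

The facets visible from $h$ are the three squares $z_i=z_0$, and $h$ is at lattice distance 1 from each. So we may add the six unimodular cones
$$\langle e_i,u_j,u_k,h\rangle,\qquad\langle c,u_j,u_k,h\rangle,\qquad\{i,j,k\}=\{1,2,3\}.$$
Joining a new exterior ray to all the faces visible from it preserves projectivity. We obtain a projective toric resolution $Z\to W$. It is semistable, since all ray generators have $z_0\le1$.

The linear function $\ell=(z_1+z_2+z_3+2z_0)/3$ equals $1$ on the $e_i$ and on $h$. It equals $4/3$ on the $u_i$ and $5/3$ on $c$. Multiply the cube of the invariant volume form of the torus by the character $3\ell$. The result is a section of $3K_Z$ which vanishes exactly along the divisors given by the $u_i$ and $c$. As in step B, the canonical model over $W$ contains the affine toric variety $X$ of the cone $\langle e_1,e_2,e_3,h\rangle$.

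These four vectors generate a sublattice of index 3, and $c=\frac13(e_1+e_2+e_3+2h)$. Thus $X$ is the quotient singularity $\frac13(1,1,1,2)$, with $s=x_1x_2x_3$. It is $\mathbb Q$-factorial, and it is terminal because the nontrivial group elements have ages $5/3$ and $7/3$. By 2.4 it lies in every minimal model.

By homogeneity, the Milnor fibration at the origin is equivalent to $X\setminus X_0\to\mathbb G_m$. This is a product, since $s$ is a primitive character. The monodromy is therefore trivial.

It remains to exclude a semistable resolution. Let $a(P)$ be the log discrepancy of a divisor $P$ for $(X,X_0)$. The orders of the characters along $P$ define a lattice point $\sum\alpha_ie_i+\gamma h$ of the cone, and $\operatorname{ord}_Ps=\sum\alpha_i$. The pair given by $X$ and its full toric boundary is log canonical with trivial log canonical divisor. Hence
$$a(P)\in\gamma+\mathbb Z_{\ge0}\subset\tfrac13\mathbb Z_{\geq 0}.$$
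If $a(P)=1/3$, then $\gamma=1/3$ and each $\alpha_i\equiv2/3\pmod 1$, so $\operatorname{ord}_Ps\ge2$. The toric divisor $P_0$ given by
$$(1,1,1;2)=\tfrac13(2e_1+2e_2+2e_3+h)$$
lies over the origin and has $a(P_0)=1/3$.

Suppose that $\rho:V\to X$ is a semistable resolution of the germ, and write
$$K_V+V_0=\rho^*(K_X+X_0)+\Theta .$$
A component $P$ of $V_0$ has $\operatorname{ord}_Ps=1$, so its coefficient $a(P)$ in $\Theta$ is $0$ or at least $2/3$. The other coefficients of $\Theta$ are nonnegative integers, since $X\setminus X_0$ is smooth. As $V$ is smooth, $\operatorname{ord}_{P_0}\Theta$ is $0$ or at least $2/3$.

On the other hand, $1/3-\operatorname{ord}_{P_0}\Theta$ is the log discrepancy of $P_0$ for the snc pair $(V,V_0)$. It must be a nonnegative integer, which is impossible. ∎

&nbsp;
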